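# THE ALTERNATING SIGN MATRIX THEOREM IN THREE SHORT ACTS

Claude

*Autonomous unpublished manuscript*

> *… and a threefold cord is not quickly broken.* (Ecclesiastes IV,12)

**Abstract:** We give a short, self-contained proof that there are $\prod_{i=0}^{n-1}(3i+1)!/(n+i)!$ alternating sign matrices of order $n$. Count the matrices according to the position of the 1 in the first row, and pad the resulting $n$ numbers with $n-1$ zeros on each side. We show that the padded sequence is given by a polynomial of degree $2n-2$, which its zeros determine up to a constant. The proof uses inclusion-exclusion, one column operation, and the fact that $t\mapsto 1-1/t$ has order three. It needs no Yang-Baxter equation and evaluates no determinant.

## INTRODUCTION

To count permutation matrices, one asks where the 1 of the first row is. The $n$ possible answers occur equally often, and the answer "in the corner" leaves a permutation matrix of order $n-1$. This gives $n!$.

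An *alternating sign matrix* (ASM) is a square matrix with entries in $\{-1,0,1\}$ in which the non-zero entries of each row and each column alternate in sign and add up to 1. Its first row also contains a single 1, so the same question can be asked. For order 3 the three answers occur $2,3,2$ times. This sequence is not constant, but it is almost as good: the numbers

$$0,\ 0,\ 2,\ 3,\ 2,\ 0,\ 0$$

are the values of $(j+1)(j+2)(3-j)(4-j)/12$ at $j=-2,\dots,4$. I will show that the same thing happens for every order.

The product formula was conjectured by Mills, Robbins and Rumsey [MRR1, MRR2]. Zeilberger [Z1] proved it, in 84 pages, by showing that ASMs are equinumerous with a class of plane partitions that Andrews [A2] had counted. The shorter proofs found since then fall into two families.

In the first family, begun by Kuperberg [K], one passes to the six-vertex model and uses the Yang-Baxter equation to obtain the Izergin-Korepin determinant. That formula degenerates at the point of interest. It has been handled by a deformation and a limit [K], by orthogonal polynomials [Z2], by Fourier series and a differential equation (Stroganov [S]), and by group characters and Weyl's dimension formula (Okada [O]).

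In the second family, due to Fischer, one starts from her formula for the number of monotone triangles [F1]. One then arrives either at a linear system whose solution must be shown to be unique [F2], or at the determinant that Andrews [A1] evaluated to count descending plane partitions (see [FR, Section 2]).

The proof below starts in the second family and switches to an idea from the first, at a point where the hard part of each can be skipped. It has three borrowed ingredients, all of which are proved here from scratch.

The first is *Fischer's formula*, written as an antisymmetrizer and with its variables kept [F3, FS1]. I derive it by comparing two instances of inclusion-exclusion.

The second is an identity that turns an *antisymmetrizer into a determinant*; see Fischer and Schreier-Aigner [FS2], and Fischer and Reibnegger [FR, Lemma 1]. Its proof by a column operation, and its application to Fischer's formula, are known as well.

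The third is *Stroganov's idea* [S] of summing one row of a determinant over an orbit of length three. He applied it to the Izergin-Korepin determinant, with a shift by $2\pi/3$. I apply it to the determinant of the second ingredient, with the rational map $t\mapsto 1-1/t$.

To my knowledge, what is new is this use of the third ingredient, which makes both the six-vertex model and Andrews's determinant unnecessary, together with the ending. There the three-term identity is solved just by looking at the degrees of its terms. All computations take place in rational functions over $\mathbb Q$.

The refined enumeration, first proved in [Z2], comes out along the way. The equinumerosity of Gog and Magog trapezoids, through which [Z1] reaches the theorem, is neither used nor reproved.

## A FINER STATEMENT, AND AN EASIER ONE

Let $A_n$ be the number of ASMs of order $n$, with $A_0=1$. Fix $n\ge1$ and number the columns $0,1,\dots,n-1$. Let $a_j$ be the number of ASMs of order $n$ whose first row has its 1 in column $j$, and put

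$$a(t):=\sum_{j=0}^{n-1}a_jt^j .$$

**Lemma 1:** There is a constant $c$, depending only on $n$, such that

$$a_j=c\binom{n-1+j}{n-1}\binom{2n-2-j}{n-1}\qquad(0\le j\le n-1).$$

A 1 in the top left corner forces the rest of the first row and first column to be zero. Deleting that row and column shows that $a_0=A_{n-1}$, so $c=A_{n-1}/\binom{2n-2}{n-1}$.

The product of binomial coefficients in Lemma 1 counts the $(2n-1)$-element subsets of $\{1,\dots,3n-2\}$ whose median is $n+j$. Summing over $j$ therefore gives

$$A_n=A_{n-1}\,\frac{\binom{3n-2}{2n-1}}{\binom{2n-2}{n-1}}=A_{n-1}\,\frac{(3n-2)!\,(n-1)!}{(2n-1)!\,(2n-2)!}.$$

The product below satisfies the same recurrence and equals 1 at $n=0$. So Lemma 1 implies

**The Alternating Sign Matrix Theorem:** For every $n\ge1$,

$$A_n=\prod_{i=0}^{n-1}\frac{(3i+1)!}{(n+i)!}.$$

It remains to prove Lemma 1.

## NOMENCLATURE

A *row* is a strictly increasing finite sequence of non-negative integers. For rows $k=(k_0,\dots,k_m)$ and $l=(l_1,\dots,l_m)$, write $l\prec k$ if

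$$k_{i-1}\le l_i\le k_i\qquad(1\le i\le m).$$

A *monotone triangle* is a chain $\rho_1\prec\rho_2\prec\dots\prec\rho_n$, where $\rho_i$ is a row of length $i$. Its *bottom row* is $\rho_n$, and its *apex* is the single entry of $\rho_1$. Put $\delta:=(0,1,\dots,n-1)$.

For a rational function $h$ of $n$ variables, let

$$\operatorname{Asym}h:=\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\,h(x_{\pi(1)},\dots,x_{\pi(n)}).$$

We need the two products

$$V_n:=\prod_{1\le i<j\le n}(x_j-x_i),\qquad W_n:=\prod_{1\le i<j\le n}(1-x_i+x_ix_j).$$

For a row $k$ of length $n$, let $x^k$ be the monomial in which the exponents of $x_1,\dots,x_n$ are the entries of $k$, in order. Define

$$F_k(x_1,\dots,x_n):=\frac{\operatorname{Asym}\,[\,x^kW_n\,]}{V_n}.$$

Finally, $\sigma$ is the following map of order three:

$$\sigma t:=1-\frac1t,\qquad \sigma^2t=\frac1{1-t},\qquad \sigma^3t=t .$$

## CRUCIAL FACTS

All four facts are standard.

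**Crucial Fact 1** ([MRR2]): $a(t)$ is the sum of $t^{\rm apex}$ over all monotone triangles with bottom row $\delta$.

**Proof:** A matrix is an ASM exactly when, along each of its rows and columns, all partial sums are 0 or 1 and the total is 1. Given an ASM, let $\rho_i$ list the columns whose first $i$ entries add up to 1, with $\rho_0$ empty. Then $\rho_n=\delta$, and the $i$-th row of the matrix is the indicator vector of $\rho_i$ minus that of $\rho_{i-1}$. Such a difference has partial sums in $\{0,1\}$ and total 1 if and only if $\rho_{i-1}\prec\rho_i$. So the construction is a bijection, and the apex is the column of the 1 in the first row. ∎

**Crucial Fact 2:** Symmetric factors may be taken outside $\operatorname{Asym}$. If $h$ is unchanged by the exchange of some two variables, then $\operatorname{Asym}h=0$. Every $F_k$ is a polynomial.

**Proof:** The first statement is clear. In the second, the terms cancel in pairs. For the third, the numerator of $F_k$ changes sign when $x_i$ and $x_j$ are exchanged, so it is divisible by every $x_j-x_i$, and hence by $V_n$. ∎

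**Crucial Fact 3:** For a function $h$ of $m+1$ variables,

$$(\operatorname{Asym}h)(z,x_1,\dots,x_m)=\sum_{r=0}^m(-1)^r\operatorname{Asym}\,[\,h(x_1,\dots,x_r,z,x_{r+1},\dots,x_m)\,],$$

where on the right only $x_1,\dots,x_m$ are permuted.

**Proof:** Group the permutations according to the place taken by $z$. ∎

**Crucial Fact 4:** If all the $d$-th differences of a finite sequence vanish, then the sequence is given by a polynomial of degree less than $d$.

**Proof:** Interpolate the first $d$ terms by such a polynomial. Its $d$-th differences vanish too, and this recurrence determines each later term from the preceding $d$. ∎

## Act I. COUNTING TRIANGLES

> *… line upon line, line upon line …* (Isaiah XXVIII,10)

**Sublemma 1.1:** For every row $k$, the polynomial $F_k(1,\dots,1,t)$ is the sum of $t^{\rm apex}$ over all monotone triangles with bottom row $k$. In particular,

$$F_\delta(1,\dots,1,t)=a(t).$$

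[For example, $F_{(0,2)}=x_1+x_2-x_1x_2+x_1x_2(x_1+x_2)$, and $F_{(0,2)}(1,t)=1+t+t^2$.]

**Proof:** If $k=(k_0)$, then $F_k(t)=t^{k_0}$. If $k$ is longer, removing the bottom row of a triangle leaves a triangle whose bottom row is some $l\prec k$. So the sublemma follows by induction on the length of $k$, on putting $(x_1,\dots,x_m)=(1,\dots,1,t)$ in the next identity.

**Subsublemma 1.1.1:** For every row $k=(k_0,\dots,k_m)$ with $m\ge1$,

$$F_k(1,x_1,\dots,x_m)=\sum_{l\prec k}F_l(x_1,\dots,x_m).\tag{Branch}$$

**Proof:** Put $L_i:=-x_i^{k_{i-1}}$ and $U_i:=x_i^{k_i+1}$, so that

$$L_i+U_i=(x_i-1)\sum_{l_i=k_{i-1}}^{k_i}x_i^{l_i}.$$

Substitute $(x_1,\dots,x_r,1,x_{r+1},\dots,x_m)$ for the variables of $x^kW_{m+1}$. The pair $(x_i,1)$ with $i\le r$ contributes the factor $1$ to $W_{m+1}$, and the pair $(1,x_j)$ with $j>r$ contributes $x_j$. The result is therefore

$$(-1)^r\,W_m\,L_1\cdots L_r\,U_{r+1}\cdots U_m .$$

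Multiply (Branch) by $V_{m+1}(1,x_1,\dots,x_m)=V_m\prod_{i=1}^m(x_i-1)$. By Crucial Facts 2 and 3, it becomes

$$\operatorname{Asym}\,[\,W_mP\,]=\operatorname{Asym}\,[\,W_mQ\,],\tag{Branch$'$}$$

where

$$P:=\sum_{r=0}^mL_1\cdots L_r\,U_{r+1}\cdots U_m,\qquad Q:=\prod_{i=1}^m(x_i-1)\sum_{l\prec k}x^l .$$

Both $P$ and $Q$ arise from $\prod_{i=1}^m(L_i+U_i)$ by discarding terms.

- To get $P$, expand the product into words in the letters $L$ and $U$. Discard the words that contain $U_iL_{i+1}$ for some $i$.
- To get $Q$, expand it as a sum over the box $k_{i-1}\le l_i\le k_i$. Discard the points that are not strictly increasing, that is, those with $l_i=l_{i+1}=k_i$ for some $i$.

In neither case can a term be faulty at both $i$ and $i+1$. The letter in place $i+1$ cannot be both $L$ and $U$, and $l_{i+1}$ cannot equal both $k_i$ and $k_{i+1}$. By inclusion-exclusion, $P$ and $Q$ both have the form

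$$\sum_S(-1)^{|S|}\prod_{i\in S}D_i\prod_{\substack{1\le j\le m\\ j\notin S,\ j-1\notin S}}(L_j+U_j),\tag{Dominoes}$$

where $S$ runs over the subsets of $\{1,\dots,m-1\}$ with no two consecutive elements, and

$$D_i=\begin{cases}-x_i\,(x_ix_{i+1})^{k_i}&\text{for }P,\\[2pt] (x_i-1)(x_{i+1}-1)\,(x_ix_{i+1})^{k_i}&\text{for }Q.\end{cases}$$

The two values of $D_i$ differ by

$$(1-x_{i+1}+x_ix_{i+1})\,(x_ix_{i+1})^{k_i}.$$

This difference times $W_m$ is symmetric in $x_i$ and $x_{i+1}$, because it supplies the mirror image of the factor $1-x_i+x_ix_{i+1}$, and the rest of $W_m$ is already symmetric in them. In a summand of (Dominoes) containing $D_i$, no other factor involves $x_i$ or $x_{i+1}$.

By Crucial Fact 2, we may thus change the $D_i$ in each summand from the first value to the second, one at a time, without changing the antisymmetrizer of $W_m$ times that summand. This proves (Branch′), and with it Subsublemma 1.1.1 and Sublemma 1.1. ∎

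## Act II. GOING AROUND THE ORBIT

> *… as it were a wheel in the middle of a wheel.* (Ezekiel I,16)

**Sublemma 1.2:** The rational function $g(t):=(t-\sigma t)\,(\sigma t)^{n-1}a(t)$ satisfies

$$g(t)+g(\sigma t)+g(\sigma^2t)=0.\tag{Orbit}$$

**Proof:** We first need the following identity.

**Subsublemma 1.2.1:** For any $x_1,\dots,x_n$ and $y_1,\dots,y_n$,

$$\sum_{\pi\in S_n}\operatorname{sgn}(\pi)\prod_{1\le i\le j\le n}\bigl(x_{\pi(j)}-y_{\pi(i)}\bigr)=\det\bigl(x_i^{\,j}-y_i^{\,j}\bigr)_{1\le i,j\le n}.$$

**Proof:** For $n=1$ both sides are $x_1-y_1$. For $n>1$, let $R(z):=\prod_{i=1}^n(z-y_i)$.

On the left, the factors with $j=n$ multiply to $R(x_{\pi(n)})$. Grouping the terms by $s=\pi(n)$ gives $\sum_s(-1)^{n-s}R(x_s)E_s$, where $E_s$ is the left side formed from the $n-1$ pairs other than $(x_s,y_s)$.

On the right, since $R$ is monic of degree $n$, adding suitable multiples of the other columns to the last one turns its $s$-th entry into $R(x_s)-R(y_s)=R(x_s)$. Now expand along the last column. By induction, the minor belonging to that entry is $E_s$. ∎

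Take $y_i=\sigma x_i$. Since $x_j-\sigma x_i=(1-x_i+x_ix_j)/x_i$, we have

$$\prod_{i<j}(x_j-\sigma x_i)=\frac{x^\delta\,W_n}{(x_1\cdots x_n)^{n-1}}.$$

The product of the factors with $i=j$ is symmetric, so Subsublemma 1.2.1 becomes

$$V_n\,F_\delta(x_1,\dots,x_n)\prod_{i=1}^n\frac{x_i-\sigma x_i}{x_i^{\,n-1}}=\det\bigl(x_i^{\,j}-(\sigma x_i)^j\bigr)_{1\le i,j\le n}.\tag{Det}$$

Write $t$ for $x_n$. The left side of (Det) is a non-zero factor free of $t$, times

$$G(t):=\frac{t-\sigma t}{t^{\,n-1}}\;F_\delta(x_1,\dots,x_{n-1},t)\prod_{i=1}^{n-1}(t-x_i).$$

On the right side, $t$ occurs only in the last row. Hence $G(t)$ is a linear combination of the functions $t^j-(\sigma t)^j$, with coefficients free of $t$. Because $\sigma^3t=t$, each of these functions sums to zero over $t,\sigma t,\sigma^2t$. Therefore

$$G(t)+G(\sigma t)+G(\sigma^2t)=0 .$$

Each of the three terms is a polynomial in $x_1,\dots,x_{n-1}$, so we may set these variables equal to 1. By Sublemma 1.1, and since $(t-1)/t=\sigma t$, this turns $G$ into $g$. Sublemma 1.2 follows. ∎

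## Act III. THE GAP

> *… and stand in the gap …* (Ezekiel XXII,30)

**Sublemma 1.3:** In the polynomial $(1-t)^{2n-1}a(t)$, the coefficient of $t^i$ is zero for $n\le i\le 2n-2$.

[For $n=3$: $(1-t)^5(2+3t+2t^2)=2-7t+7t^2-7t^5+7t^6-2t^7$.]

**Proof:** With $q:=1-t+t^2$, we have

$$t-\sigma t=\frac qt,\qquad \sigma t-\sigma^2t=-\frac q{t(1-t)},\qquad \sigma^2t-t=\frac q{1-t}.$$

So (Orbit), multiplied by $t^n(1-t)^n/q$, reads

$$(-1)^{n-1}(1-t)^{2n-1}a(t)=t^{\,n-1}a\Bigl(1-\frac1t\Bigr)-t^{\,2n-1}\Bigl[(1-t)^{n-1}a\Bigl(\frac1{1-t}\Bigr)\Bigr].$$

Since $\deg a\le n-1$, the first term on the right is a polynomial of degree at most $n-1$. For the same reason the bracket is a polynomial, so the second term is a multiple of $t^{2n-1}$. Neither term contains $t^i$ for $n\le i\le 2n-2$. ∎

**Proof of Lemma 1:** Put $a_j:=0$ for $j<0$ and for $j\ge n$. Sublemma 1.3 says that

$$\sum_{r=0}^{2n-1}(-1)^r\binom{2n-1}{r}a_{i-r}=0\qquad(n\le i\le 2n-2).$$

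These sums are all the $(2n-1)$-th differences of the sequence $a_{1-n},\dots,a_{2n-2}$. By Crucial Fact 4, there is a polynomial $p$ of degree at most $2n-2$ with $p(j)=a_j$ for $1-n\le j\le 2n-2$.

This polynomial vanishes at the $2n-2$ points $-1,\dots,-(n-1)$ and $n,\dots,2n-2$. It is therefore a constant multiple of

$$(j+1)\cdots(j+n-1)\cdot(n-j)\cdots(2n-2-j)=(n-1)!^2\binom{n-1+j}{n-1}\binom{2n-2-j}{n-1}.$$

This proves Lemma 1, and with it the Alternating Sign Matrix Theorem. ∎

## EXODION

**The Skeleton of the Proof, with Sources**

- **1.** The refined count, up to a constant. Conjectured in [MRR2] and first proved in [Z2]; obtained here by counting zeros.
  - **1.1.** Triangles are counted by an antisymmetrizer [F1, F3, FS1].
    - **1.1.1.** Removing the bottom row; proved here by inclusion-exclusion.
  - **1.2.** The three-term identity. It is the rational form of Stroganov's equation [S], derived here without the six-vertex model.
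    - **1.2.1.** The antisymmetrizer is a determinant [FS2, FR].
  - **1.3.** The gap; read off from the degrees of the terms in 1.2.
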